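\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acoro}[athm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\bin}{\partial_{\mathrm{in}}}
\newcommand{\bout}{\partial_{\mathrm{out}}}
\newcommand{\Min}{M_{\mathrm{in}}}
\newcommand{\Mout}{M_{\mathrm{out}}}
\newcommand{\iin}{\iota_{\mathrm{in}}}
\newcommand{\iout}{\iota_{\mathrm{out}}}
\newcommand{\lf}{\mathit{lf}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\too}{\longrightarrow}
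\newcommand{\sm}{\smallsetminus}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{\Large\bfseries Collars, bases and duality for Lawrence-Bigelow representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Anghel and Palmer on bases and duality for
homological representations of mapping class groups. In the configuration space of a
surface, the configurations supported on a suitable system of arcs form a union of open
cells. We observe that everything outside these cells is an open collar of the boundary.
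The free bases and the non-degenerate pairing follow directly, as do the diagonal maps
between representations and the locally-finite homology of infinite coverings.
\end{abstract}

\tableofcontents

\section{Introduction}\label{introduction}

The twisted homology of the configuration spaces of a surface is a rich source of
representations of its mapping class group. For a punctured disc the construction is due
to Lawrence \cite{Law90}. It gives the \emph{Lawrence-Bigelow representations} of the braid
groups, which lie behind the linearity of these groups \cite{Big01,Kra02} and the
homological description of the Jones polynomial \cite{Big02}. To compute with such a
representation one needs a basis and a dual basis. Anghel and Palmer \cite{AP20} provide
both, for a compact orientable surface whose boundary is divided into two parts.

The difficult step is to show that the proposed classes span the locally-finite
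(Borel-Moore) homology. The standard method is the \emph{compression argument} of Bigelow
\cite[Lemma 3.1]{Big04}, developed in \cite{AK10,Mar22,AP20,BPS21,PS23}. One chooses a
metric, writes the homology as a limit of groups relative to the $\epsilon$-degenerate
configurations, and squeezes the surface onto a graph by a non-expanding homotopy. Points
collide at the end of the homotopy, so one stops early, excises the offending
configurations, and resumes. For infinite coverings, \cite{AP20} also needs an exhaustion
by fundamental domains adapted to the homotopy. Another method uses Fox-Neuwirth cells
\cite{BS23,God24}. For configurations of $m$ points these have dimensions up to $2m$, and
their boundary maps must be controlled. Ordinary relative homology has been treated by
Bigelow and Martel \cite{BM24}, who deduce its freeness for discs from the Borel-Moore
calculation by duality; see also \cite[\S3.2]{And26} for surfaces with one boundary circle.

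Our proof moves configurations in the opposite direction. We push all the points
\emph{away} from the graph, and stop when the first of them reaches the boundary of the
surface. No collision can occur, and the result is an explicit homeomorphism
\[
N \sm D \;\cong\; \partial N \times (0,1],
\]
where $N$ is the configuration space and $D$ is the union of the proposed basic cells
(Lemma \ref{lem-collar}). After this, one excision and Poincar\'e duality finish the proof.
Duality is needed in any case to define the pairing. There is no metric, no limit, no
induction on the number of points and no boundary map to compute.

Write $\Min$ and $\Mout$ for the two configuration spaces determined by the two parts of
the boundary. The definitions and full statements are in \S\ref{results}. The main result
is \cite[Theorem 1.1]{AP20}, in a slightly stronger form.

\begin{thm}[Theorem \ref{thm-pairings}]
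For $N=\Min$ or $\Mout$, the modules $H_m^{\lf}(N)$ and $H_m(N,\partial N)$ are free. They
have explicit bases that are dual under an invariant intersection pairing.
\end{thm}

In \cite{AP20} the pairing is shown to be non-degenerate on a submodule
$H_m^\partial(N)\subseteq H_m(N,\partial N)$. Our proof shows that this submodule is the
whole group. It also gives \cite[Theorems 1.2 and 1.4]{AP20}, the first of these with the
corrections explained in Remark \ref{rmk-sign}.

\begin{thm}[Theorem \ref{thm-diagonal} and Corollary \ref{coro-embeddings}]
The natural maps from the relative homology of either configuration space to the
locally-finite homology of the other are diagonal in these bases. For a homogeneous local
system their entries are products of quantum factorials.
\end{thm}

\begin{thm}[Theorem \ref{thm-coverings}]
The locally-finite homology of a regular covering with deck group $G$ is obtained from the
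twisted locally-finite homology of the base by replacing each copy of $k[G]$ with
$k[[G]]$.
\end{thm}

The remaining result, \cite[Theorem 1.3]{AP20}, adapts a theorem of Kohno on generic local
systems. It is independent of these three, and we neither use nor reprove it.

The arcs, the cycles and the intersection counts below are those of \cite{AP20}, and the
scaling of the surface is the motion that underlies Bigelow's argument. Normalising by a
largest coordinate is the classical way to see that a product of cones is a cone, and
radial expansion of configurations is familiar from the work of McDuff \cite{McD75}. Our
contribution is Lemma \ref{lem-collar} and its use in place of compression.

\section{Results}\label{results}

\begin{defn}
Let $\Sigma$ be a compact, connected, oriented surface. Write
$\partial\Sigma=\bin\cup\bout$, where $\bin$ and $\bout$ are non-empty compact
$1$-manifolds that meet exactly in their common boundary. For $m\geq 1$, let $C_m(-)$ denote
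the space of unordered configurations of $m$ points, and set
\[
M=C_m(\Sigma),\qquad \Min=C_m(\Sigma\sm\bout),\qquad \Mout=C_m(\Sigma\sm\bin).
\]
These are orientable $2m$-manifolds, whose boundaries consist of the configurations that
meet $\partial\Sigma$. The group $\mathrm{Diff}(\Sigma,\bout)$ of diffeomorphisms equal to
the identity near $\bout$ acts on all three. We write $\Gamma$ for its group of components.
\end{defn}

Let $R$ be a unital ring, not necessarily commutative, with an anti-involution
$r\mapsto\bar r$. Let $\cL$ be a local system of free right $R$-modules of rank one on $M$.
Fix a configuration $*$ contained in $\bout$ and a generator $w_*$ of the fibre over it.
Transport around a loop $\gamma$ takes $w_*$ to $w_*\rho(\gamma)$, where
$\rho(\gamma)\in R^\times$. Call a vector \emph{normalised} if it is obtained from $w_*$ by
transport along some path. Unless stated otherwise, (co)homology has coefficients in $\cL$.

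\begin{assumption}\label{assumption}
We have $\overline{\rho(\gamma)}=\rho(\gamma)^{-1}$ for all $\gamma$, so that the formula
$(wr,wr')=\bar r r'$, for $w$ normalised, defines a flat sesquilinear form on $\cL$.
The action of $\mathrm{Diff}(\Sigma,\bout)$ lifts to a continuous action on $\cL$
preserving this form.
\end{assumption}

\begin{rmk}
This spells out the standing assumption of \cite{AP20}, which asks that
$\psi^*\cL\cong\cL$ for each diffeomorphism $\psi$. For commutative $R$ that condition
says $\rho\circ\psi_*=\rho$. Whenever this equation holds, over any ring, the lifts that
are the identity over $*$ form an action as required. In general, lifts must be chosen
before the representations are defined. If one chooses lifts that do not preserve the form,
everything below still holds, provided that one acts on the first variable of the pairing
by their inverse adjoints.
\end{rmk}

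Put $l=\chi(\bin)-\chi(\Sigma)$, and let $E$ be the set of $l$-tuples
$e=(e_1,\ldots,e_l)$ of non-negative integers with sum $m$. The classes
$\cD_e,\cU_e,\cV_e,\cG_e$ in the following statements are constructed in Definitions
\ref{def-cells} and \ref{def-classes}.

\begin{athm}\label{thm-pairings}
The groups $H_*^{\lf}(\Min)$ and $H_*(\Min,\partial\Min)$ vanish outside degree $m$. In
degree $m$ they are free $R$-modules, with bases $\{\cD_e\}_{e\in E}$ and
$\{\cU_e\}_{e\in E}$ respectively. There is a $\Gamma$-invariant sesquilinear pairing
\[
\langle\;,\;\rangle\colon H_m^{\lf}(\Min)\times H_m(\Min,\partial\Min)\too R
\qquad\text{with}\qquad \langle\cD_e,\cU_f\rangle=\delta_{e,f}.
\]
The same holds for $\Mout$, with $\cV_e$ and $\cG_e$ in place of $\cD_e$ and $\cU_e$.
\end{athm}

\begin{rmk}
The module $H_m^\partial(\Min)$ of \cite{AP20} is by definition the span of the $\cU_e$.
It is therefore all of $H_m(\Min,\partial\Min)$, and in particular it is a representation
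of $\Gamma$. We do not need the simplifying hypothesis of \cite[\S3]{AP20} that $\bout$
lies in a single boundary circle.
\end{rmk}

\begin{defn}
The system $\cL$ is \emph{$u$-homogeneous} if $\rho$ takes the value $u$ on every
anticlockwise half-twist of two points in a disc, joined to $*$ by any path. (For $m=1$ we
take $u=1$.) For $v\in R^\times$, $r\geq0$ and $e\in E$, write
\[
[r]_v!=\prod_{j=1}^r(1+v+\cdots+v^{j-1})\qquad\text{and}\qquad
[e]_v!=\prod_{i=1}^l[e_i]_v!.
\]
\end{defn}

\begin{athm}\label{thm-diagonal}
There are $\Gamma$-equivariant $R$-linear maps
\[
\iin\colon H_m(\Min,\partial\Min)\too H_m^{\lf}(\Mout),\qquad
\iout\colon H_m(\Mout,\partial\Mout)\too H_m^{\lf}(\Min)
\]
that are diagonal in the bases of Theorem \ref{thm-pairings}. If $\cL$ is $u$-homogeneous
then, with the normalisation of \S\ref{normalisation},
\[
\iin(\cU_e)=\cV_e\cdot[e]_{-u}!\qquad\text{and}\qquad
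\iout(\cG_e)=\cD_e\cdot[e]_{-u^{-1}}!.
\]
\end{athm}

\begin{acoro}\label{coro-embeddings}
Suppose that $l\geq1$, that $\cL$ is $u$-homogeneous and that $[m]_{-u}!$ is not a
zero-divisor. Then $\iin$ and $\iout$ are embeddings of representations. They are
isomorphisms if $[m]_{-u}!$ is a unit, and otherwise their images are proper non-zero
subrepresentations.
\end{acoro}

\begin{rmk}\label{rmk-sign}
In \cite{AP20} the entries are given as products of the $[r]_u!$. Replacing $u$ by $u^{-1}$
only changes them by units, but the minus sign is necessary when $u$ is the actual
monodromy. For example, with constant coefficients and $e=(2,0,\ldots,0)$, the entry counts
two intersection points of opposite signs, so it is $0$ and not $2$. The sign is often
absorbed into the local system, as in \cite{BM24}. Also, the deduction of reducibility in
\cite{AP20} needs the entries not all to be units. Neither point affects the conclusions
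for the Lawrence-Bigelow representations with $m\geq2$: there
$R=\bZ[x^{\pm1},d^{\pm1}]$ and $u=d$, so $[m]_{-u}!$ is non-zero and not a unit.
\end{rmk}

For the last result, let $M^\varphi\to M$ be the regular covering given by a surjection
$\varphi\colon\pi_1(M)\to G$, and let $k$ be a unital ring. Take $R=k[G]$, let
$\cL=k[M^\varphi]$ be the fibrewise free $k$-module, and let $w_*$ be a point of
$M^\varphi$. Assumption \ref{assumption} is not needed here. Write $k[[G]]$ for the
$k[G]$-module of all formal sums $\sum_{g\in G}\lambda_g g$ with $\lambda_g\in k$.

\begin{athm}\label{thm-coverings}
There is an isomorphism of $k[G]$-modules
$H_m^{\lf}(\Min^\varphi;k)\cong\bigoplus_E k[[G]]$ under which the natural map
$H_m^{\lf}(\Min;\cL)\to H_m^{\lf}(\Min^\varphi;k)$, written in the basis $\{\cD_e\}$, is
the inclusion
\[
\bigoplus_E k[G]\too\bigoplus_E k[[G]].
\]
The same holds for $\Mout$, with the basis $\{\cV_e\}$.
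\end{athm}

\paragraph{Outline of the paper.}
The collar is constructed in \S\ref{collars}, and Theorem \ref{thm-pairings} is deduced in
\S\ref{pairings}. Theorem \ref{thm-diagonal} and Corollary \ref{coro-embeddings} are proved
in \S\ref{embeddings}, and Theorem \ref{thm-coverings} in \S\ref{coverings}.

\section{Arcs and collars}\label{collars}

\subsection{Dual arcs}

\begin{defn}\label{def-arcs}
A \emph{system of dual arcs} consists of two families $a_1,\ldots,a_l$ and
$b_1,\ldots,b_l$, each made of pairwise disjoint, smooth, properly embedded arcs in
$\Sigma$, such that:
\begin{enumerate}
\item the $a_i$ end in the interior of $\bout$ and the $b_i$ end in the interior of $\bin$;
\item $a_i$ crosses $b_i$ once, transversely, and is disjoint from $b_j$ for $j\neq i$;
\item cutting $\Sigma$ along the $a_i$ gives a product $\bin\times[0,1]$, in which $\bin$
is $\bin\times\{1\}$ and the banks of the cuts lie in $\bin\times\{0\}$; likewise for the
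$b_i$ and $\bout$.
\end{enumerate}
\end{defn}

Such a system always exists. Regard $\Sigma$ as a cobordism from $\bout$ to $\bin$, with
short vertical sides at their common endpoints, and take a handle decomposition. Since
$\Sigma$ is connected and both ends are non-empty, every $0$-handle and every $2$-handle
can be cancelled against a $1$-handle. Attach the remaining $1$-handles disjointly. Take
the $a_i$ to be their cores, prolonged to $\bout$, and the $b_i$ to be their cocores,
prolonged to $\bin$. Cutting along the cocores leaves a collar of $\bout$, and turning the
decomposition upside down gives the other half of condition 3. Each cut raises the Euler
characteristic by one, so the number of handles is $l$.

We fix any system of dual arcs. The green and red arcs of \cite[\S3]{AP20} form one, and
for that choice our bases are the ones described there.

Around the crossings choose disjoint squares $Q_i\cong[-1,m+1]^2$, with positively oriented
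coordinates $(x,y)$ in which $a_i$ is $\{x=0\}$ and $b_i$ is $\{y=0\}$. For
$1\leq j\leq m$, choose parallel copies $a_i^j$ of $a_i$ and $b_i^j$ of $b_i$ that meet
$Q_i$ in $\{x=j\}$ and $\{y=j\}$. We arrange that $Q_i$ meets only arcs with lower index
$i$, and that no two arcs meet outside the squares.

\begin{defn}\label{def-cells}
For $e\in E$, define two subspaces of $\Min$:
\begin{itemize}
\item $\bD_e$ consists of the configurations with $e_i$ points in the interior of $a_i$,
for each $i$;
\item $\bU_e$ consists of those with one point on each of $b_i^1,\ldots,b_i^{e_i}$, for
each $i$.
\end{itemize}
Exchanging the letters $a$ and $b$ defines subspaces $\bV_e$ and $\bG_e$ of $\Mout$,
respectively.
\end{defn}

The definitions are symmetric under the exchange of $\bin$ and $\bout$, so we work with
$N=\Min$. Let $D\subseteq N$ be the closed subspace of configurations contained in
$a_1\cup\cdots\cup a_l$. Its components are the $\bD_e$. Each is a product of open
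simplices, hence an open $m$-cell, and lies in the interior of $N$. Each $\bU_e$ is a
closed $m$-cube with $\bU_e\cap\partial N=\partial\bU_e$. Since $b_i^j$ meets
$a_1\cup\cdots\cup a_l$ just once, on $a_i$, we have:
\begin{equation}\label{eq-crossing}
\bU_e\text{ meets }D\text{ transversely in a single point }p_e,\text{ and }p_e\in\bD_e.
\end{equation}

\subsection{The collar}

\begin{lem}\label{lem-collar}
There is a homeomorphism $\partial N\times(0,1]\to N\sm D$ taking $(c,1)$ to $c$.
\end{lem}

\begin{proof}
Let $q\colon\bin\times[0,1]\to\Sigma$ be the map that reglues the cuts along the $a_i$. It
makes identifications only within $\bin\times\{0\}$. We may therefore define a height
function and a scaling on $\Sigma$ by
\[
h(q(z,r))=r,\qquad t\cdot q(z,r)=q(z,tr)\quad\text{for }t>0\text{ and }tr\leq1.
\]
Both are continuous, because $q$ and $q\times\mathrm{id}$ are closed maps. Scaling by $t$
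multiplies heights by $t$, and it is injective because scaling by $t^{-1}$ undoes it. It
preserves $\bout$ and its complement, since $q^{-1}(\bout)$ is the union of
$\partial(\bin)\times[0,1]$ and a subset of $\bin\times\{0\}$. A point of $\Sigma\sm\bout$
has height $0$ exactly when it lies on some $a_i$, and height $1$ exactly when it lies on
$\bin$.

For $c\in N$, let $h(c)$ be the \emph{greatest} height of a point of $c$. This function is
continuous, with $h^{-1}(0)=D$ and $h^{-1}(1)=\partial N$. If $t\,h(c)\leq1$, scaling every
point of $c$ by $t$ gives a configuration $t\cdot c\in N$ of height $t\,h(c)$. Hence
\[
(c,t)\longmapsto t\cdot c\qquad\text{and}\qquad
c\longmapsto\bigl(h(c)^{-1}\cdot c,\;h(c)\bigr)
\]
are mutually inverse continuous maps between $\partial N\times(0,1]$ and $N\sm D$.
\end{proof}

For Theorems \ref{thm-pairings} and \ref{thm-diagonal} we need the next statement only for
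$Y=N$.

\begin{prop}\label{prop-cubes}
Let $Y\to N$ be a covering, and let $\{U_\lambda\}$ be the set of all lifts of the cubes
$\bU_e$. For every local system on $Y$, the map
$\bigsqcup_\lambda(U_\lambda,\partial U_\lambda)\to(Y,\partial Y)$ induces isomorphisms on
homology and on cohomology.
\end{prop}

\begin{proof}
Let $D'\subseteq Y$ be the preimage of $D$. By \eqref{eq-crossing}, each $U_\lambda$ meets
$D'$ in one point, and each component of $D'$ contains exactly one such point. Consider the
inclusions
\[
\begin{CD}
\bigsqcup_\lambda(U_\lambda,\partial U_\lambda) @>>> (Y,\partial Y)\\
@VVV @VVV\\
\bigsqcup_\lambda(U_\lambda,U_\lambda\sm D') @>>> (Y,Y\sm D').
\end{CD}
\]
The left-hand map induces isomorphisms because a punctured cube deformation retracts onto
its boundary. So does the right-hand map, because the deformation retraction of $N\sm D$
onto $\partial N$ given by Lemma \ref{lem-collar} lifts to $Y$.

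For the bottom map, excise everything outside a tubular neighbourhood of the closed
submanifold $D'$. As the components of $D'$ are open $m$-cells, this replaces
$(Y,Y\sm D')$ by one copy of $\bR^m\times(\bR^m,\bR^m\sm0)$ for each $\lambda$. On the
left, excision replaces $U_\lambda$ by a small disc around its point of $D'$. That disc is
transverse to $\bR^m\times0$, so its inclusion is a homotopy equivalence of pairs. Thus the
bottom map induces isomorphisms, and hence so does the top one.
\end{proof}

\section{Pairings and bases}\label{pairings}

We use Poincar\'e duality in the following standard form (see \cite{Spa93} or
\cite[Chapter V]{Bre97}). For an oriented $2m$-manifold $Y$, possibly non-compact and with
boundary, and for any local coefficients, there are isomorphisms
\[
H^{\lf}_{2m-j}(Y)\cong H^j(Y,\partial Y),
\]
natural in the coefficients and under orientation-preserving homeomorphisms. Let $P$ be an
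oriented smooth $m$-dimensional submanifold of the interior of $Y$, without boundary and
closed as a subset of $Y$. Together with a flat section $s$ over $P$, it defines a class in
$H_m^{\lf}(Y)$, whose dual is the Thom class of $P$ with coefficient $s$. On an oriented
$m$-disc $(U,\partial U)\subseteq(Y,\partial Y)$ transverse to $P$, the dual class
therefore takes the value
\begin{equation}\label{eq-intersection}
\sum_{p\in P\cap U}\varepsilon_p\,s(p).
\end{equation}
Here all fibres over $U$ are identified by transport within $U$, and our sign convention is
that $\varepsilon_p=\pm1$ compares the orientation of $T_pP\oplus T_pU$ with that of $Y$.

\begin{defn}\label{def-classes}
Orient $N$, and orient $\bD_e$ and $\bU_e$ so that their intersection at $p_e$ is positive.
Choose a normalised vector over $p_e$ and extend it to flat sections over the contractible
spaces $\bD_e$ and $\bU_e$. This defines classes
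\[
\cD_e\in H_m^{\lf}(\Min)\qquad\text{and}\qquad\cU_e\in H_m(\Min,\partial\Min).
\]
In the same way, $\bV_e$ and $\bG_e$ define $\cV_e\in H_m^{\lf}(\Mout)$ and
$\cG_e\in H_m(\Mout,\partial\Mout)$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm-pairings}]
By Proposition \ref{prop-cubes} we have
$H_*(N,\partial N)\cong\bigoplus_e H_*(\bU_e,\partial\bU_e)$. This is concentrated in
degree $m$, where it is free on the $\cU_e$. By duality and the same proposition,
\begin{equation}\label{eq-coordinates}
H^{\lf}_{2m-j}(N)\;\cong\;H^j(N,\partial N)\;\cong\;
\prod_{e\in E}H^j(\bU_e,\partial\bU_e).
\end{equation}
The right-hand side vanishes for $j\neq m$. For $j=m$, the chosen orientations and sections
identify it with $R^E$. By \eqref{eq-crossing} and \eqref{eq-intersection}, the class
$\cD_e$ corresponds to the $e$-th standard basis vector. So the $\cD_e$ form a basis of
$H_m^{\lf}(N)$.

Define $\langle\xi,\eta\rangle$ by evaluating the Poincar\'e dual of $\xi$ on $\eta$,
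multiplying coefficients by means of the form on $\cL$. Then $\langle\xi,\cU_f\rangle$ is
the conjugate of the $f$-th coordinate of $\xi$ in \eqref{eq-coordinates}, so
$\langle\cD_e,\cU_f\rangle=\delta_{e,f}$. The pairing depends only on the orientation of
$N$ and the form on $\cL$. Both are preserved by $\mathrm{Diff}(\Sigma,\bout)$, so it is
$\Gamma$-invariant. The same proof applies to $\Mout$, with the arcs $a_i$ and $b_i$
exchanged.
\end{proof}

\begin{rmk}
Bigelow's lemma in its usual form, $H_*^{\lf}(D)\cong H_*^{\lf}(N)$, can also be read off
from Lemma \ref{lem-collar} without duality. A product with a half-open interval has zero
locally-finite homology for all local coefficients, so the isomorphism follows from the
long exact sequence of the closed subspace $D\subseteq N$.
\end{rmk}

\section{Embeddings of representations}\label{embeddings}

Let $F\subseteq M$ be the closed subspace of configurations that meet $\bout$. It contains
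$\partial\Mout$, and its complement is $\Min$. We define $\iout$ to be the composite
\[
H_m(\Mout,\partial\Mout)\too H_m(M,F)\too H_m^{\lf}(M\sm F)=H_m^{\lf}(\Min),
\]
where the second map is the usual restriction of a relative cycle to the open complement
of $F$. Both maps are natural, so $\iout$ is $\Gamma$-equivariant. It takes $\cG_e$ to the
class of the open cube $\bG_e\cap\Min$, with the same orientation and section. The map
$\iin$ is defined symmetrically.

\subsection{Normalisation}\label{normalisation}

To obtain exact formulas, we coordinate the choices in Definition \ref{def-classes}. Let
$W_e$ be the space of configurations with $e_i$ points in $Q_i$, for each $i$, such that
the points in each square can be listed with both coordinates weakly increasing. Number the
$m$ points in this order, one square after another. In the resulting coordinates
$(x_1,y_1,\ldots,x_m,y_m)$, the space $W_e$ is convex, and it meets each of $\bD_e$,
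$\bU_e$, $\bV_e$, $\bG_e$ in a non-empty convex set. It contains the points
$\bD_e\cap\bU_e$ and $\bV_e\cap\bG_e$.

Choose a normalised flat section over $W_e$, and give each of the four cells the flat
section that agrees with it. Orient $\bU_e$ and $\bV_e$ by the coordinates
$\mathbf{x}=(x_1,\ldots,x_m)$, and $\bD_e$ and $\bG_e$ by $\mathbf{y}=(y_1,\ldots,y_m)$.
Orient $\Min$ by $(\mathbf{y},\mathbf{x})$ and $\Mout$ by $(\mathbf{x},\mathbf{y})$. These
last two orientations do not depend on $e$: each differs from the one induced by $\Sigma$
by a sign depending only on $m$. The requirements of Definition \ref{def-classes} are then
satisfied.

\subsection{The diagonal entries}

\begin{proof}[Proof of Theorem \ref{thm-diagonal}]
By \eqref{eq-coordinates}, the coefficient of $\cD_f$ in $\iout(\cG_e)$ is given by
\eqref{eq-intersection}, summed over $\bG_e\cap\bU_f$. A configuration in this intersection
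has all its points in the squares, and the number in $Q_i$ equals both $e_i$ and $f_i$. So
the coefficient vanishes unless $e=f$, and $\iout$ is diagonal.

The points of $\bG_e\cap\bU_e$ are transverse intersections, indexed by the permutations
$\sigma=(\sigma_i)$ in $\prod_i\mathfrak{S}_{e_i}$. The configuration $p_\sigma$ consists
of the points $(j,\sigma_i(j))\in Q_i$ for $1\leq j\leq e_i$. Write $\inv\sigma$ for the
total number of inversions of $\sigma$. Number the points of $p_\sigma$ in the order of the
arcs $a_i^j$. Then $\bG_e$ is oriented by $\mathbf{y}$, while $\bU_e$ is oriented by
$\mathbf{x}$ reordered according to $\sigma$. The sign at $p_\sigma$ is therefore
$(-1)^{\inv\sigma}$.

Now let $\cL$ be $u$-homogeneous. The sections $s_{\bG}$ over $\bG_e$ and $s_{\bU}$ over
$\bU_e$ agree at $p_{\mathrm{id}}$, which lies in $W_e$. Travel from $p_{\mathrm{id}}$ to
$p_\sigma$ in $\bG_e$ by moving points vertically, and return in $\bU_e$ by moving them
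horizontally, always within the squares. In the projection to the $x$-axes, the outward
path has no crossings. The return path can be made of $\inv\sigma$ exchanges of neighbours,
in each of which the higher point passes from left to right. The loop is thus a product of
$\inv\sigma$ clockwise half-twists, and so
$s_{\bG}(p_\sigma)=s_{\bU}(p_\sigma)\,u^{-\inv\sigma}$. The coefficient of $\cD_e$ is
\[
\sum_\sigma(-u^{-1})^{\inv\sigma}=[e]_{-u^{-1}}!,
\]
by the classical identity $\sum_{\tau\in\mathfrak{S}_r}v^{\inv\tau}=[r]_v!$.

Finally, exchange $\bin$ with $\bout$, $a$ with $b$, and $x$ with $y$. This respects the
choices of \S\ref{normalisation} and reverses the orientation of $\Sigma$, so it replaces
$u$ by $u^{-1}$. The statements for $\iin$ follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-embeddings}]
In $\bZ[v^{\pm1}]$, the elements $[e]_v!$ and $[e]_{v^{-1}}!$ differ by a power of $v$.
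They divide $[m]_v!$, since quantum multinomial coefficients are polynomials, and
$[e]_v!=[m]_v!$ for $e=(m,0,\ldots,0)$. Setting $v=-u$, we see that no diagonal entry is a
zero-divisor, and that all of them are units exactly when $[m]_{-u}!$ is a unit. Since a
non-zero-divisor with a one-sided inverse is a unit, the maps are surjective only in that
case.
\end{proof}

\section{Locally-finite homology of coverings}\label{coverings}

For $\cL=k[M^\varphi]$, a coefficient on a singular simplex is a finite linear combination
of lifts of that simplex. Reading it as a chain in the covering defines the natural map of
Theorem \ref{thm-coverings}.

\begin{proof}[Proof of Theorem \ref{thm-coverings}]
The normalised vectors are the points of $M^\varphi$, so the sections of Definition
\ref{def-classes} are lifts $\widetilde{\bD}_e$ and $\widetilde{\bU}_e$ that meet over
$p_e$. The lifts of the cubes to $Y=\Min^\varphi$ are the translates
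$\widetilde{\bU}_e\,g$ for $(e,g)\in E\times G$. Duality and Proposition
\ref{prop-cubes}, with constant coefficients, give
\[
H_m^{\lf}(Y;k)\;\cong\;H^m(Y,\partial Y;k)\;\cong\;\prod_{E\times G}k
\;=\;\bigoplus_E k[[G]],
\]
since $E$ is finite. Deck transformations preserve orientations and permute the lifted
cubes by translation, so this is an isomorphism of $k[G]$-modules. The natural map is
$k[G]$-linear and takes the basis element $\cD_e$ to the class of $\widetilde{\bD}_e$. This
cell meets $\widetilde{\bU}_e$ once, positively, and misses every other lifted cube. By
\eqref{eq-intersection}, its class is the element $1$ of the $e$-th summand. The proof for
$\Mout$ is the same.
\end{proof}

\end{document}
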